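# A short proof of uniform dimension doubling for stochastic heat systems in every dimension $p\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Lee, Pu and Xiao proved that the solution of a nondegenerate system of $p$ stochastic heat equations doubles the Hausdorff dimension of all compact spatial sets at all times, provided that $p\ge4$, or that $p\ge2$ and the noise is additive. We give one short proof that covers all $p\ge2$ with multiplicative noise, which they conjectured. The new step is a deterministic lemma that transfers a covering property from the linear equation to the nonlinear one. The same argument proves their conjecture on temporal and space-time images.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\mathbb Z$, and let $\xi$ be a $p$-dimensional space-time white noise on a complete probability space, with filtration $(\mathcal F_t)$. Let $b:\mathbb R^p\to\mathbb R^p$ and $\sigma:\mathbb R^p\to\mathbb R^{p\times p}$ be Lipschitz, and let $u_0:\mathbb T\to\mathbb R^p$ be nonrandom, bounded and measurable. We study the mild solution of

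$$\partial_tu=\partial_x^2u+b(u)+\sigma(u)\xi\quad\text{on }(0,\infty)\times\mathbb T,\qquad u(0)=u_0 .$$

Write $\dim$ for Hausdorff dimension, and put

$$\Lambda=\{z\in(0,\infty)\times\mathbb T:\ \sigma(u(z))\text{ is invertible}\}.$$

The set $\{\det\sigma=0\}$ is *polar* for $u$ when $\Lambda=(0,\infty)\times\mathbb T$ almost surely.

### Previous results

Kaufman [7] proved that Brownian motion in dimension at least two doubles the dimension of all sets simultaneously. Monrad and Pitt [11] obtained such theorems for strongly locally nondeterministic Gaussian fields. For $u_0\in C^{1/2}$, Khoshnevisan, Lee, Pu and Xiao [9, Theorem 1.2] proved that, almost surely,

$$\dim u(\{t\}\times F)=2\dim F\qquad\text{for all }t>0\text{ and all compact }F\subset\mathbb T\tag{1}$$

in each of two cases:

- $p\ge4$ and $\{\det\sigma=0\}$ is polar;
- $p\ge2$ and $\sigma$ is a constant invertible matrix.

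They conjectured that $p\ge2$ suffices in the first case too [9, Conjecture 1.3]. I know of no other proof of their theorem and of no earlier proof of the conjecture.

### Results of this paper

**Theorem 1.** *Let $p\ge2$. Almost surely, $\dim u(\{t\}\times F)=2\dim F$ for every $t>0$ and every $F\subset\mathbb T$ with $\{t\}\times F\subset\Lambda$. In particular, (1) holds almost surely whenever $\{\det\sigma=0\}$ is polar.*

This contains both cases of [9, Theorem 1.2] and proves the conjecture. It is proved in Sections 2–6. Section 7 adds the following result, which was proved for constant $\sigma$ in [9, Theorem 2.1] and conjectured under polarity in [9, Conjecture 2.4].

**Theorem 2.** *Almost surely:*

1. *If $p\ge4$, then $\dim u(J\times\{x\})=4\dim J$ whenever $J\times\{x\}\subset\Lambda$.*
2. *If $p\ge6$, then $\dim u(E)=\dim_\rho E$ for all $E\subset\Lambda$, where $\dim_\rho$ is Hausdorff dimension in the metric $\rho=|t-s|^{1/4}+|x-y|^{1/2}$.*

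The thresholds $2$, $4$ and $6$ are optimal, because an image in $\mathbb R^p$ has dimension at most $p$.

### The method

Let $H$ be the solution with $b=0$, $\sigma=I$ and $u_0=0$. The proof has three parts.

- Locally, the increments of $u$ are $\sigma(u)$ times those of $H$, up to an error of higher order.
- Preimages of small balls under $H$ are covered by few small sets.
- This covering property passes from $H$ to $u$ by a deterministic recursion on scales.

The third part is the new idea. The proof in [9] freezes the coefficient at a single time and counts points on the whole torus at once, which forces $p\ge4$. We compare $u$ with $H$ only on the pieces produced at the previous scale, so any power gain in the error is enough.

Crude estimates therefore suffice. We use no truncation of coefficients, stopping times, Girsanov theorem, Anderson inequality, Fourier analysis or exponential tail bounds. The additive case and the critical case $p=2$ need no separate treatment.

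The first two parts rest on known ideas, which are credited below and proved here in full. No result of [9] is used.

### Notation and standard facts

On $\mathbb R\times\mathbb T$ we always use the metric

$$d\big((t,x),(s,y)\big)=|t-s|^{1/2}+|x-y|,$$

with Hausdorff dimension $\dim_d$. A ball of radius $r$ has area at most $4r^3$.

Throughout, $K=[S,T]\times\mathbb T$ with rational $0<S<T$. An almost sure statement about each $K$ thus holds for all $K$ at once. We write $\|\cdot\|_k$ for the $L^k(\mathrm P)$ norm, $k\ge2$. The symbol $\lesssim$ hides a nonrandom constant that may depend on the equation, on $K$ and on exponents such as $k$. The letter $C$ denotes finite constants, which may be random.

Let $G(t,x)=\sum_{n\in\mathbb Z}(4\pi t)^{-1/2}e^{-(x+2n)^2/4t}$ for $t>0$, let $G(t,x)=0$ for $t\le0$, and put $G_z(w)=G(z-w)$. For $z=(t,x)$,

$$u(z)=(G(t,\cdot)*u_0)(x)+\int G_z\,b(u)\,\mathrm dw+\int G_z\,\sigma(u)\,\mathrm d\xi,\qquad H(z)=\int G_z\,\mathrm d\xi,$$

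where the integrals are over $(0,\infty)\times\mathbb T$. We use three textbook facts; see [14, Chapters 1–3] and [8].

**(F1)** The mild solution exists, is unique, and satisfies $\sup_{z\in(0,T]\times\mathbb T}\|u(z)\|_k<\infty$ for all $k$ and $T$. The same bound then holds for $b(u)$ and $\sigma(u)$.

**(F2)** (Burkholder–Davis–Gundy.) For nonrandom $f$ and predictable $\Phi$,
$$\Big\|\int f\,\Phi\,\mathrm d\xi\Big\|_k^2\lesssim\int f(w)^2\,\|\Phi(w)\|_k^2\,\mathrm dw .$$

**(F3)** (Kolmogorov.) If $\|Y(z)-Y(z')\|_k\lesssim d(z,z')^{1/2}$ on $K$ for every $k$, then $Y$ has a version that is $\beta$-Hölder on $(K,d)$ for every $\beta<1/2$.

## 2. The transfer lemma

Let $E\subset K$ be nonempty and let $f:E\to\mathbb R^p$. For $0<r\le1$, let $N_f(r)$ be the least $N$ such that every $A\subset E$ with $\operatorname{diam}f(A)\le\sqrt r$ can be covered by $N$ sets of diameter at most $r$. Covering all of $K$ shows that $1\le N_f(r)\lesssim r^{-3}$.

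We say that $f$ has **thin fibres** on $E$ if $N_f(r)=O(r^{-\varepsilon})$ as $r\to0$, for every $\varepsilon>0$.

**Lemma 3.** *Let $f,g:E\to\mathbb R^p$.*

*(a) If $f$ has thin fibres, then $\dim f(E)\ge2\dim_dE$.*

*(b) Suppose that $g$ has thin fibres and that*
$$|g(z)-g(z')|\le C\big(|f(z)-f(z')|+d(z,z')^{2/3}\big)\qquad\text{for all }z,z'\in E.\tag{2}$$
*Then $f$ has thin fibres.*

*Proof.* (a) This is Kaufman's covering argument [7]. Let $2a>\dim f(E)$ and $\varepsilon>0$. Cover $f(E)$ by sets $B_i$ with $\operatorname{diam}B_i\le\sqrt{r_i}$, where $r_i>0$ and $\sum r_i^a$ is as small as we please. Cover each $f^{-1}(B_i)$ by $N_f(r_i)$ sets of diameter at most $r_i$. Since
$$\sum_i N_f(r_i)\,r_i^{a+\varepsilon}\le C_\varepsilon\sum_i r_i^a,$$
we get $\dim_dE\le a+\varepsilon$.

(b) Suppose that $\operatorname{diam}f(A)\le\sqrt r$. Since $r\le r^{3/4}$, we can split $A$ into $N_f(r^{3/4})$ pieces of diameter at most $r^{3/4}$. By (2), the image of each piece under $g$ has diameter at most $2C\sqrt r$. That image is a union of $M$ sets of diameter at most $\sqrt r$, where $M$ depends only on $C$ and $p$. So each piece is covered by $MN_g(r)$ sets of diameter at most $r$. Therefore
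$$N_f(r)\le M\,N_g(r)\,N_f(r^{3/4}).$$
Put $\kappa=\limsup_{r\to0}\log N_f(r)/\log(1/r)$, which lies in $[0,3]$. Since $g$ has thin fibres, the last display gives $\kappa\le\frac34\kappa$. Hence $\kappa=0$. ∎

We will apply the lemma with $f=u$ and $g=H$.

## 3. Two elementary estimates

For distinct $z,z'\in K$, write $h=d(z,z')$ and $\Gamma=G_{z'}-G_z$.

**Lemma 4.** *For every $\delta\ge2h$,*
$$\int|\Gamma|\,\mathrm dw\lesssim h,\qquad\int\Gamma^2\,\mathrm dw\lesssim h,\qquad\int_{d(z,w)\ge\delta}\Gamma^2\,\mathrm dw\lesssim\frac{h^2}{\delta}.$$

*Proof.* Away from the origin, $G$ is smooth and $\partial_tG=\partial_x^2G$. For $|t|\le T$, $|x|\le1$ and $j=0,1,2$,
$$|\partial_x^jG(t,x)|\lesssim(|t|^{1/2}+|x|)^{-1-j}.$$
Indeed, the term $n=0$ obeys this bound by parabolic scaling, and the other terms have a bounded sum.

Hence $G_z(w)\lesssim d(z,w)^{-1}$. When $d(z,w)\ge2h$, the mean value theorem gives
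$$|\Gamma(w)|\lesssim h\,d(z,w)^{-2}+h^2d(z,w)^{-3}\lesssim h\,d(z,w)^{-2}.\tag{3}$$
Summing over dyadic annuli gives
$$\int_{d(z,w)<r}d(z,w)^{-a}\,\mathrm dw\lesssim r^{3-a}\quad(a=1,2),\qquad\int_{d(z,w)\ge r}d(z,w)^{-4}\,\mathrm dw\lesssim r^{-1}.$$
The third claim now follows from (3).

The ball $\{d(z,w)<2h\}$ lies within distance $3h$ of both $z$ and $z'$. Since $|\Gamma|\le G_z+G_{z'}$, it contributes $O(h^2)$ to $\int|\Gamma|$ and $O(h)$ to $\int\Gamma^2$. By (3), the rest of $(0,T]\times\mathbb T$ contributes $O(h)$ to each. ∎

The term $G(t,\cdot)*u_0$ is smooth on $K$. By (F1), the increment of the drift term has $L^k$ norm $\lesssim\int|\Gamma|$. Thus
$$u(z')-u(z)=D+\int\Gamma\,\sigma(u)\,\mathrm d\xi,\qquad\text{where }\|D\|_k\lesssim h.\tag{4}$$
By (F2) and Lemma 4,
$$\|u(z')-u(z)\|_k+\|H(z')-H(z)\|_k\lesssim h^{1/2}.\tag{5}$$
We take the continuous versions of $u$ and $H$. By (F3), almost surely both are $\beta$-Hölder on every $K$, for every $\beta<1/2$.

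The next lemma turns moment bounds into pathwise bounds, in the spirit of Garsia, Rodemich and Rumsey [3]. Give $K^2$ the maximum metric.

**Lemma 5.** *Let $m\in\{1,2\}$, and let $X$ be a jointly measurable $[0,\infty]$-valued random field on $K^m$ with $\sup_\zeta\|X(\zeta)\|_k<\infty$ for every $k$. Almost surely, for every $\varepsilon>0$ and all sufficiently small $r$, every ball of radius $r$ in $K^m$ contains a point at which $X\le r^{-\varepsilon}$.*

*Proof.* By Fubini's theorem, almost surely $\int X^k<\infty$ for every integer $k\ge2$. The set $\{X>r^{-\varepsilon}\}$ has measure at most $r^{k\varepsilon}\int X^k$, while each ball has measure $\gtrsim r^{3m}$. Take $k\varepsilon>3m$. ∎

## 4. Linearization

Put
$$R(z,z')=u(z')-u(z)-\sigma(u(z))\big(H(z')-H(z)\big).$$
Estimates for this remainder are well known for scalar equations [2, 5, 6, 10, 13]. They say that $u$ is controlled by $H$ in the sense of Gubinelli [4]. We use the usual device of freezing the coefficient slightly in the past.

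**Proposition 6.** *Almost surely there is $C<\infty$ such that $|R(z,z')|\le C\,d(z,z')^{2/3}$ for all $z,z'\in K$.*

*Proof.* We first show that, for every $k$,
$$\|R(z,z')\|_k\lesssim h^{3/4}.\tag{6}$$
By (F1) we may assume that $0<h\le\min(S/2,1/4)$. Write $z=(t,x)$, and set
$$B=\{w:d(z,w)<\sqrt h\},\qquad\sigma_0=\sigma(u(t-h,x)).$$
The ball $B$ lies after time $t-h$, and $\sigma_0$ is $\mathcal F_{t-h}$-measurable. So $\sigma_0$ can be moved inside stochastic integrals over $B$, and (4) gives
$$
\begin{aligned}
R(z,z')=D&+\int_B\Gamma\,(\sigma(u)-\sigma_0)\,\mathrm d\xi+\big(\sigma_0-\sigma(u(z))\big)\int\Gamma\,\mathrm d\xi\\
&+\int_{B^c}\Gamma\,\sigma(u)\,\mathrm d\xi-\sigma_0\int_{B^c}\Gamma\,\mathrm d\xi .
\end{aligned}
$$
We bound the stochastic integrals by (F2), and the products by the Cauchy–Schwarz inequality.

By (5), applied on $[S/2,T+1]\times\mathbb T$, we have $\|\sigma(u(w))-\sigma_0\|_{2k}\lesssim h^{1/4}$ for all $w\in B$. Also $\int\Gamma^2\lesssim h$. So the two stochastic terms on the first line have $L^k$ norm $\lesssim h^{1/4}h^{1/2}$.

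Lemma 4 with $\delta=\sqrt h$ gives $\int_{B^c}\Gamma^2\lesssim h^{3/2}$. So the two terms on the second line have $L^k$ norm $\lesssim h^{3/4}$. This proves (6).

Now apply Lemma 5 to $X=|R|/d^{3/4}$, defined as $0$ on the diagonal, with $r=h^2$ and $\varepsilon=1/24$. Almost surely, whenever $h=d(z,z')$ is small enough, there are $w,w'\in K$ within distance $h^2$ of $z,z'$ respectively such that
$$|R(w,w')|\le h^{-1/12}(3h)^{3/4}\le3h^{2/3}.$$
Since $u$ and $H$ are $\frac13$-Hölder on $K$, so is $R$ on $K^2$. Hence $|R(z,z')-R(w,w')|\le Ch^{2/3}$. This proves the claim for small $h$. For the other values of $h$ it holds because $R$ is bounded. ∎

## 5. The linear solution has thin fibres

The next lemma rests on strong local nondeterminism, which is known for $H$ [9, Proposition 3.6]; see also [6]. The test-function method goes back to Pitt [12]. It becomes very short if one applies the heat operator to the test function, a device also used in [1].

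**Lemma 7.** *Let $0<\alpha<p$. For all $n\ge1$ and all distinct $z_0,\dots,z_n\in K$,*
$$\mathrm E\Big[\,|H(z_n)-H(z_0)|^{-\alpha}\ \Big|\ H(z_0),\dots,H(z_{n-1})\Big]\lesssim\sum_{j<n}d(z_n,z_j)^{-\alpha/2}.$$

*Proof.* The coordinates of $H$ are independent copies of one centred Gaussian field. So the conditional law of $H(z_n)$ is Gaussian with covariance $\tau^2I$, where
$$\tau=\inf_{a_0,\dots,a_{n-1}\in\mathbb R}\Big\|G_{z_n}-\sum_{j<n}a_jG_{z_j}\Big\|_{L^2}.$$
Let $\ell=c\min_{j<n}d(z_n,z_j)$. Here $c\in(0,1]$ depends only on $K$ and is chosen so that $\ell\le\min(\sqrt S,1)$ always.

Fix a smooth function $\psi$ with compact support in $\{|s|^{1/2}+|y|<1\}$ and with $\psi(0,0)=1$. Writing $z_n=(t,x)$, put
$$\varphi(s,y)=\psi\Big(\frac{s-t}{\ell^2},\frac{y-x}{\ell}\Big),\qquad f=(\partial_s-\partial_y^2)\varphi .$$
Then $\varphi\in C_c^\infty((0,\infty)\times\mathbb T)$, $\varphi(z_n)=1$, and $\varphi(z_j)=0$ for $j<n$. By scaling, $\int f^2\lesssim\ell^{-4}\ell^3=\ell^{-1}$.

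Duhamel's formula says that $\int G_zf=\varphi(z)$ for every $z$. So, for any coefficients $a_j$,
$$1=\int\Big(G_{z_n}-\sum_{j<n}a_jG_{z_j}\Big)f .$$
The Cauchy–Schwarz inequality gives $\tau\gtrsim\ell^{1/2}$.

Finally, a standard Gaussian vector $Z$ in $\mathbb R^p$ satisfies
$$\sup_{a\in\mathbb R^p}\mathrm E|Z-a|^{-\alpha}\le1+\int_{|y|\le1}|y|^{-\alpha}\,\mathrm dy<\infty .$$
The conditional expectation is therefore $\lesssim\tau^{-\alpha}\lesssim\ell^{-\alpha/2}$. ∎

**Proposition 8.** *Let $p\ge2$. Almost surely, $H$ has thin fibres on $\{t\}\times\mathbb T$ for every $t\in[S,T]$.*

*Proof.* Fix a rational $\alpha\in(0,2)$, and define on $K$
$$U(t,x)=\int_{\mathbb T}|H(t,y)-H(t,x)|^{-\alpha}\,\mathrm dy .$$
Expand the $n$th power and apply Lemma 7 to the factors one at a time, starting with the last. This gives
$$\mathrm E\,U(t,x_0)^n\lesssim\int_{\mathbb T^n}\prod_{i=1}^n\Big(\sum_{j<i}|x_i-x_j|^{-\alpha/2}\Big)\mathrm dx_n\cdots\mathrm dx_1=n!\Big(\int_{\mathbb T}|y|^{-\alpha/2}\,\mathrm dy\Big)^n.\tag{7}$$
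The right side is finite because $\alpha<2$. So Lemma 5 applies to $U$.

Fix a sample path on which the conclusion of Lemma 5 holds for every rational $\alpha\in(0,2)$, and on which $H$ is $\beta$-Hölder for every $\beta<1/2$. Fix $\varepsilon>0$ and $\beta\in(0,1/2)$, and let $r$ be small.

Suppose that $A\subset\{t\}\times\mathbb T$ and $\operatorname{diam}H(A)\le\sqrt r$. Choose a maximal family $(t,x_1),\dots,(t,x_N)$ in $A$ with mutual distances at least $r/2$. By maximality, $A$ is covered by $N$ sets of diameter at most $r$. It remains to bound $N$.

By Lemma 5, there is a point $(s,x)\in K$ within distance $r$ of $(t,x_1)$ such that $U(s,x)\le r^{-\varepsilon}$. The $N$ arcs $\{y:|y-x_i|<r/4\}$ are disjoint. For $y$ in the $i$th arc we have $d((s,y),(t,x_i))\le2r$, and so
$$
\begin{aligned}
|H(s,y)-H(s,x)|&\le|H(s,y)-H(t,x_i)|+\sqrt r+|H(t,x_1)-H(s,x)|\\
&\le Cr^\beta .
\end{aligned}
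$$
Consequently
$$r^{-\varepsilon}\ge U(s,x)\ge N\cdot\frac r2\cdot(Cr^\beta)^{-\alpha}.$$
Thus $N=O(r^{-\varepsilon-(1-\alpha\beta)})$, uniformly in $t$ and $A$. The exponent $\varepsilon+1-\alpha\beta$ can be made arbitrarily small by taking $\varepsilon$ near $0$, $\alpha$ near $2$ and $\beta$ near $1/2$. ∎

## 6. Proof of Theorem 1

Fix a sample path on which Propositions 6 and 8 and the Hölder bounds hold for every $K$. Let $E=\{t\}\times F\subset\Lambda$. Then $E$ is the union of the sets
$$E_m=\big\{z\in E\cap([1/m,m]\times\mathbb T):\ \|\sigma(u(z))^{-1}\|\le m\big\},\qquad m\ge2 .$$
For $z,z'\in E_m$,
$$H(z')-H(z)=\sigma(u(z))^{-1}\big(u(z')-u(z)-R(z,z')\big).$$
By Proposition 6, inequality (2) therefore holds on $E_m$ with $f=u$ and $g=H$.

Having thin fibres passes to subsets, so $H$ has thin fibres on each nonempty $E_m$ by Proposition 8. By Lemma 3(b), so does $u$. Lemma 3(a) then gives
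$$\dim u(E_m)\ge2\dim_dE_m .$$
The reverse inequality holds because $u$ is $\beta$-Hölder on $E_m$ for every $\beta<1/2$. By countable stability of Hausdorff dimension,
$$\dim u(E)=2\dim_dE=2\dim F .\qquad∎$$

## 7. Proof of Theorem 2

Only Proposition 8 needs to be extended. For part 1, let $V=\mathbb R\times\{0\}$ and $q=2$. For part 2, let $V=\mathbb R\times\mathbb T$ and $q=3$. In both cases $p\ge2q$. Lebesgue measure $\mu$ on the group $V$ gives each ball of radius $r\le1$ in $V$ the mass $c_Vr^q$, for a constant $c_V>0$.

For rational $\alpha\in(0,2q)$ and $z\in K$, put
$$U(z)=\int_{V\cap(K-z)}|H(z+v)-H(z)|^{-\alpha}\,\mu(\mathrm dv).$$
Since $\alpha<p$, Lemma 7 applies. The computation (7) becomes
$$\mathrm E\,U(z)^n\lesssim n!\Big(\int_{v\in V,\ d(v,0)\le\operatorname{diam}K}d(v,0)^{-\alpha/2}\,\mu(\mathrm dv)\Big)^n,$$
which is finite because $\alpha/2<q$. So Lemma 5 applies to $U$. Fix a sample path on which its conclusion holds for all such $\alpha$ and all $K$, together with Proposition 6 and the Hölder bounds.

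Let $L$ be the intersection of a coset of $V$ with $[1/m,m]\times\mathbb T$, and choose $K$ with $S<1/m$ and $T>m$. Suppose that $A\subset L$ and $\operatorname{diam}H(A)\le\sqrt r$, with $r$ small. Take a maximal family $z_1,\dots,z_N$ in $A$ with mutual distances at least $r/2$. Take also a point $z\in K$ with $d(z,z_1)\le r$ and $U(z)\le r^{-\varepsilon}$.

The open balls in $V$ of radius $r/4$ about the points $z_i-z_1$ are disjoint. For $v$ in the $i$th ball we have $d(z+v,z_i)\le2r$. Hence $z+v\in K$, and $|H(z+v)-H(z)|\le Cr^\beta$ as before. Therefore
$$r^{-\varepsilon}\ge U(z)\ge N\,c_V(r/4)^q\,(Cr^\beta)^{-\alpha}.$$
So $N=O(r^{-\varepsilon-(q-\alpha\beta)})$. Taking $\varepsilon$ near $0$, $\alpha$ near $2q$ and $\beta$ near $1/2$ shows that $H$ has thin fibres on every such $L$.

The argument of Section 6 now applies unchanged to any $E\subset\Lambda$ that lies in a coset of $V$, and gives $\dim u(E)=2\dim_dE$. Part 1 follows because $\dim_d(J\times\{x\})=2\dim J$. Part 2 follows because $\rho$ is comparable to $d^{1/2}$, so that $\dim_\rho E=2\dim_dE$. ∎
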